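\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lex}[2]{\,{}^{#1}#2}

\title{On the Oberwolfach problem for $2$-factors with a cycle longer than an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a $2$-regular graph $F$ of order $v$, the Oberwolfach problem $OP(F)$ asks whether $K_v$, less a $1$-factor when $v$ is even, decomposes into copies of $F$. We prove that it does whenever $F$ has a cycle of length at least $\min\{10^{12},\,v/6+7000\}$, with no condition on the other cycles. The same bound holds for the minimum covering version and for every edge multiplicity.

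The explicit bounds known so far grow exponentially with the number of odd cycles, and require the long cycle to contain most of the vertices. Our proof rests on two reductions to smaller orders. The first combines a frame made of fourth powers of cycles with the amalgamation theorem of Hilton and Johnson. The second completes a partial Latin rectangle.
\end{abstract}

\section{Introduction}

We write $[\lex{a_1}{\ell_1},\ldots,\lex{a_t}{\ell_t}]$ for the $2$-regular graph with $a_i$ cycles of length $\ell_i\geq3$, and $|H|$ for the order of a graph $H$. An \emph{$F$-factorization} of a graph is a partition of its edges into spanning subgraphs isomorphic to $F$. Let $\lambda\geq1$, and let $\sigma\in\{-1,0,1\}$ be congruent to $\lambda(v-1)$ modulo $2$. Following \cite{BDT}, we denote by $(\lambda K_v)^\sigma$ the $\lambda$-fold complete graph with a $1$-factor removed if $\sigma=-1$, or added if $\sigma=1$. For a $2$-regular graph $F$ of order $v$, the problem $OP^\sigma(\lambda,F)$ asks for an $F$-factorization of $(\lambda K_v)^\sigma$. The classical Oberwolfach problem $OP(F)$ is the case $\lambda=1$, $\sigma\leq0$, and we then write $K_v^*$ for the graph to be factorized.

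The only $2$-factors for which $OP(F)$ is known to have no solution are $[\lex23]$, $[\lex43]$, $[4,5]$ and $[\lex23,5]$. There are no others of order at most $100$ \cite{Me}. The problem is settled when all cycles have the same length \cite{ASSW,HS}, when $F$ is bipartite \cite{BD,Ha}, when $F$ has two cycles \cite{T13}, and for certain orders of the form $p$ or $2p$ with $p$ prime \cite{ABHMS,BS}. We refer to \cite{survey} for a survey. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} proved that $OP(F)$ is solvable for all sufficiently large $v$ (see also \cite{KS}), but they give no value for the threshold.

Explicit results are available when $F$ has a long cycle, say of length $h$. Hilton and Johnson \cite{HJ} treated the case in which the other cycles have equal lengths. Burgess, Danziger and Traetta \cite{BDT} constructed pyramidal solutions to $OP^\sigma(1,F)$ for single-flip $2$-factors, and $1$-rotational solutions for arbitrary $F$ when $\lambda=2$. Traetta \cite{T24} then removed the single-flip hypothesis from $OP(F)$, giving up the symmetry of the solution. His condition is
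\[
h\geq 3(v-h)+48|L_0|(\max L_0+3)+4\cdot7^{|L_1|}(2\max L_1+1)+119,
\]
where $L_0$ and $L_1$ are the lists of even and odd lengths of the other cycles. As in \cite{BDT}, this is exponential in the number of odd cycles. It also forces $h>0.98v$.

We show that the bound on $h$ can be made independent of the rest of $F$.

\begin{thm}\label{main}
Let $F$ be a $2$-regular graph of order $v$ with a cycle of length
\[
h\geq\min\left\{10^{12},\ \frac v6+7000\right\}.
\]
Then $OP^\sigma(\lambda,F)$ has a solution for every $\lambda\geq1$ and every admissible $\sigma$.
\end{thm}

Considering the longest cycle gives explicit thresholds for any fixed number of tables.

\begin{cor}
If $F$ has $s$ cycles and $v\geq10^{12}s$, then $OP^\sigma(\lambda,F)$ has a solution. For $s=3,4,5$ it is enough that $v\geq42000$, $84000$, $210000$, respectively.
\end{cor}

The bounds in the main theorems of \cite{BDT,T24} all force $h>2v/3$, so Theorem \ref{main} contains their existence statements for $v\geq14000$. Unlike \cite{BDT}, it does not provide an automorphism group. The existence of some absolute bound on $h$ for $OP(F)$ follows from \cite{GJKKO}. To our knowledge, no value for it was known, nor any explicit bound of the form $h\geq cv+C$ with $c<0.98$ valid for all $F$.

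Section 2 collects the known results that we use. In Section 3 we factorize fourth powers of cycles with control over part of the factorization. Section 4 reduces the order by a factor of six, which settles the cases where $h\geq v/6+7000$ or $F$ has many short cycles. Section 5 roughly halves the order when $F$ has few short cycles. Theorem \ref{main} is proved in Section 6, and Section 7 describes what remains open.

\section{Preliminaries}

We denote by $\II(a,b)$ the set of integers from $a$ to $b$. The graph $C_m^r$ has vertex set $\Z_m$ and edges $\{x,x+d\}$ for $1\leq d\leq r$. Throughout, $F=[h]\cup H$ has order $v$, where $H$ is $2$-regular or empty, and $\eps\in\{1,2\}$ is congruent to $v$ modulo $2$. A cycle is \emph{short} if its length is at most $1000$, and \emph{long} otherwise.

\subsection{Anchored solutions}

\begin{defn}
The graph $F=[h]\cup H$ is \emph{anchored} if $K_v^*$ has an $F$-factorization in which some vertex $\infty$ lies on an $h$-cycle of every factor.
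\end{defn}

By Walecki's construction, a single cycle is anchored.

\begin{lem}\label{variants}
If $[h]\cup H$ and $[h+1]\cup H$ are anchored, then $OP^\sigma(\lambda,[h]\cup H)$ has a solution for every $\lambda$ and every admissible $\sigma$.
\end{lem}
\begin{proof}
For odd $v$, take $\lambda$ copies of a solution. Let $v$ be even. In each factor of an anchored solution for $[h+1]\cup H$, delete $\infty$ and join its two neighbours. The new edges form a $1$-factor $I$, so we obtain an $F$-factorization of $K_v+I$. Together with a suitably labelled $F$-factorization of $K_v-I$, it gives one of $2K_v$. Every $(\lambda K_v)^\sigma$ is a union of copies of these three graphs.
\end{proof}

\subsection{Known results}

The first result is a case of \cite[Theorem 6]{HJ}. It is also the tool by which the single-flip hypothesis is removed in \cite{T24}.

\begin{thm}[\cite{HJ}]\label{HJ}
Let $m<v$. Suppose that $K_m$ is decomposed into $(v-\eps)/2$ graphs of maximum degree at most $2$, each with at least $2m-v$ edges, together with, if $\eps=2$, a matching with at least $m-v/2$ edges. Then these graphs extend to the factors of a $2$-factorization of $K_v^*$, each gaining exactly one cycle.
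\end{thm}

Part 1 of the next theorem is due to Bryant and Scharaschkin \cite{BS}. Both parts can be found in \cite[Section 3]{ABHMS}.

\begin{thm}[\cite{ABHMS,BS}]\label{circ}
Let $G$ be a $2$-regular graph of order $m\geq10$.
\begin{enumerate}
\item If $G$ has a cycle of length at least $5$, then $C_m^4$ has a $G$-factorization.
\item If $G$ has no $3$-cycle, then $C_m^3$ has a $G$-factorization. Moreover, the graph on $\II(0,m+2)$ joining integers at distance at most $3$ contains three edge-disjoint copies of $G$.
\end{enumerate}
\end{thm}

We also need a case of the existence theorem for cycle frames.

\begin{thm}[\cite{BCDT}]\label{frames}
Let $\ell\geq3$ and $q\geq4$, with $\ell\mid 8(q-1)$. The complete multipartite graph with $q$ parts of size $8$ decomposes into $4q$ graphs, four for each part, such that each is a union of disjoint $\ell$-cycles covering exactly the vertices outside its part.
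\end{thm}

Finally, we use two elementary facts.
\begin{itemize}
\item[(M)] A bipartite graph with two parts of size $N$ and minimum degree at least $N/2$ has a perfect matching.
\item[(Z)] Among any $d$ integers, some nonempty sublist has sum divisible by $d$. Hence the sum of any list can be made divisible by $d$ by deleting at most $d-1$ terms. Also, a list whose sum is divisible by $d$ splits into sublists of at most $d$ terms with the same property.
\end{itemize}

\section{Factorizations of $C_m^4$ with a periodic section}

Theorem \ref{circ} does not say where the cycles lie. We obtain the control we need by concatenating decompositions of path-like graphs, which is the method of \cite{ABHMS,BS}.

\begin{defn}
For $m\geq3$, let $J_m$ be the graph on $\II(0,m+3)$ whose edges are the pairs at distance at most $4$, except for $\{0,1\}$, $\{0,3\}$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ and $\{m,m+2\}$. Let $R_0=\{0,2,3\}$ and $R_i=\{i\}$ for $i=1,2,3$.

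A \emph{$G$-block} is a decomposition of $J_m$ into four copies $G_0,\ldots,G_3$ of a $2$-regular graph $G$ of order $m$ such that
\[
V(G_i)=\big(R_i\cup\II(4,m+3)\big)\setminus(m+R_{\pi(i)})
\]
for some permutation $\pi$ of $\{0,1,2,3\}$ fixing $0$.
\end{defn}

The graph $J_{m+m'}$ is the edge-disjoint union of $J_m$ and $J_{m'}+m$. So a $G$-block with permutation $\pi$ and a $G'$-block with permutation $\pi'$ give a $(G\cup G')$-block with permutation $\pi'\pi$, whose members are $G_i\cup(G'_{\pi(i)}+m)$. If $\pi$ is the identity and $m\geq9$, reducing a $G$-block modulo $m$ gives a $G$-factorization of $C_m^4$.

\begin{lem}\label{blocks}
There is a $G$-block for $G=[3]$, for $G=[\lex24]$, and for $G=[m]$ with $m\geq5$.
\end{lem}
\begin{proof}
The small blocks are as follows.
{\footnotesize
\[
\begin{array}{c|llll}
G&G_0&G_1&G_2&G_3\\\hline
{[3]}&(0,2,4)&(1,4,5)&(2,5,6)&(3,4,6)\\
{[\lex24]}&(0,2,6,4)&(1,4,7,5)&(2,4,8,5)&(3,4,5,6)\\
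&(3,5,9,7)&(6,8,11,10)&(6,7,10,9)&(7,8,9,11)\\
{[5]}&(0,2,6,3,4)&(1,4,7,8,5)&(2,4,8,6,5)&(3,5,4,6,7)\\
{[6]}&(0,2,5,3,7,4)&(1,4,6,7,9,5)&(2,4,5,8,9,6)&(3,4,8,7,5,6)\\
{[7]}&(0,2,5,3,6,8,4)&(1,4,6,10,8,7,5)&(2,4,7,10,9,5,6)&(3,4,5,8,9,6,7)
\end{array}
\]}

For $m\geq8$ we build the $G_i$ from left to right. At \emph{stage $x$}, exactly the edges whose smaller end is less than $x$ have been assigned. Each $G_i$ then has exactly one path component, and has degree $2$ at the vertices of $R_i\cup\II(4,x-1)$. We say that $G_i$ has type $ab$ if its path ends at $x+a$ and $x+b$ and it contains no other vertex $\geq x$. It has type $ab^*$ if it also contains $x$, with degree $2$. A \emph{state} lists the four types, in \emph{roles} numbered $0,1,2,3$. We use three states:
\[
Q=(01,\,02,\,13^*,\,12),\qquad S=(01,\,02,\,12^*,\,13),\qquad P=(01,\,03,\,12^*,\,12).
\]
A \emph{move} assigns the edges from $x$ to $x+1,x+2,x+3,x+4$, and leads to stage $x+1$. Each move in the following table extends the paths without closing a cycle.
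\[
\begin{array}{c|c|c}
\text{move}&\text{roles receiving the four edges}&\text{new roles of }0,1,2,3\\\hline
Q\to Q&3,0,1,3&0,3,1,2\\
Q\to S&3,0,3,1&0,3,1,2\\
S\to P&3,3,1,0&1,3,0,2\\
P\to P&3,1,3,0&1,3,0,2\\
P\to Q&3,1,0,3&1,3,0,2
\end{array}
\]
The \emph{opening} gives $G_0,G_1,G_2,G_3$ the paths
\[
\langle6,3,5,2,0,4,7\rangle,\quad\langle7,5,1,4,8\rangle,\quad\langle6,2,4,5,8\rangle,\quad\langle7,3,4,6,5,9\rangle.
\]
This is state $Q$ at stage $6$, with $G_0$ in role $0$. The \emph{closing} applies to state $Q$ at stage $m-2$. It gives roles $0,1,2,3$ the translates by $m-2$ of
\[
\langle0,3,1\rangle,\quad\langle0,1,4,3,2\rangle,\quad\langle1,2,5,3\rangle,\quad\langle1,5,4,0,2\rangle.
\]
These use the remaining edges of $J_m$ and close the four paths. The resulting cycles miss $m+R_0$, $m+R_3$, $m+R_2$ and $m+R_1$, respectively. Hence the opening, $m-8$ moves $Q\to Q$ and the closing give an $[m]$-block.
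\end{proof}

\begin{lem}\label{periodic}
Let $H$ be $2$-regular or empty, let $N\geq0$, and let $z\geq N+112$. Then $C^4_{|H|+z}$ has an $(H\cup[z])$-factorization, with a distinguished $z$-cycle in each factor, having the following property. Every edge $\{x,x+d\}$ with $0\leq x<N$ and $1\leq d\leq4$ lies on a distinguished cycle, and for fixed $d$ two such edges lie in the same factor if and only if their values of $x$ agree modulo $4$.
\end{lem}
\begin{proof}
Using Lemma \ref{blocks}, concatenate blocks for all cycles of $H$, leaving out one $4$-cycle if their number is odd. We append a last block, which contains the $z$-cycle and the omitted $4$-cycle, if any.

If no $4$-cycle was omitted, start with the opening. Otherwise give $G_0,\ldots,G_3$ the first cycle of the corresponding column of the $[\lex24]$-block, together with the paths
\[
\langle9,5,3,7,10\rangle,\quad\langle8,6,9\rangle,\quad\langle9,7,6,10\rangle,\quad\langle8,7,11\rangle,
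\]
respectively. This is state $P$ at stage $8$, and we apply $P\to Q$. In both cases we are in state $Q$, and $z-8$ or $z-7$ moves remain before the closing. This is at least $N+104$.

Let $\rho$ be the permutation of the roles effected by $Q\to Q$. Let $\gamma_r$ be the one effected by $Q\to S\to P$, then $r$ moves $P\to P$, then $P\to Q$. The move $P\to P$ permutes the roles in a $4$-cycle. So $\gamma_r$ depends only on $r$ modulo $4$, and $\gamma_1\gamma_0^{-1}$ has order $4$. Since $\rho$ has order $3$, the permutations $\rho,\gamma_0,\gamma_1$ generate the symmetric group on four roles. Every permutation is therefore a product of at most $23$ of them, which takes at most $92$ moves.

Apply $\gamma_r$ with $4\mid r$ and $N\leq r\leq N+3$. Follow it by at most $92$ moves chosen so that, after the closing, the permutation of the whole concatenation is the identity. At least $6$ moves are left to make. Their number can be written as $3a+4b$ with $a,b\geq0$. We insert $3a$ moves $Q\to Q$ and increase $r$ by $4b$, which changes no permutation.

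Now reduce modulo $|H|+z$, and translate so that the $r$ moves $P\to P$ start at $0$. The stated property holds because these moves rotate the roles in a $4$-cycle.
\end{proof}

\section{Reducing the order by a factor of six}

\subsection{The frame construction}

The construction below fills the holes of a frame, in the manner of \cite{St}, and then takes edges from the long cycles to form additional factors.

\begin{prop}\label{six}
Let $F=[h]\cup H$ have order $v=48q+2k+\eps$, where $\gcd(q,30)=1$ and $k\geq220$. Let $H'$ be a union of cycles of $H$, and suppose that $G=[h']\cup H'$ has order $8q+\eps$ and is anchored. If $h-h'\geq12k+2550$, then $F$ is anchored.
\end{prop}
\begin{proof}
Let $M=\Z_{48}\times\Z_q$. For $0\leq i\leq5$, let $X_i$ be the set of $(\alpha,\beta)\in M$ with $\alpha\equiv i\pmod6$. Let $\kappa(\alpha)=2,6,5,1,3,4$ according as $\alpha\equiv0,1,2,3,4,5\pmod6$. These values and their nonzero differences are units modulo $q$. Write $k=4k_4+3k_3$ with $0\leq k_3\leq3$, and set $K=k_3+k_4\leq(k+3)/4$.

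\medskip\noindent\emph{Step 1: the frame.}
Define $w_s\in\Z_{48}$ by
\[
(w_0,\ldots,w_4)=(33,46,35,1,2),\qquad w_{s+5}=w_s-6.
\]
Then $w_0,\ldots,w_{39}$ are the non-multiples of $6$ in $\Z_{48}$. For $0\leq s<s'\leq4$, the differences $w_{s'}-w_s$ and $w_{s'}-w_{s+5}$ are, respectively,
\begin{equation}\label{diffs}
13,2,16,17,-11,3,4,14,15,1\qquad\text{and}\qquad19,8,22,23,-5,9,10,20,21,7.
\end{equation}
Up to sign, these give each non-multiple of $6$ once. Hence each pair $\{\alpha,\alpha'\}$ with $\alpha\not\equiv\alpha'\pmod6$ equals $\{w_s+i,w_{s+d}+i\}$ for exactly one triple with $0\leq i\leq5$, $0\leq s<40$ and $1\leq d\leq4$.

For $0\leq i\leq5$ and $j\in\Z_q$, let $S_{i,j}$ be the image of $C_{40q}^4$ under the bijection onto $M\setminus X_i$ given by
\[
40\tau+s\ \mapsto\ \big(w_s+i,\ \kappa(w_s+i)\tau+j\big),\qquad0\leq s<40.
\]
We call $\tau\in\Z_q$ the \emph{time}. The edges over a given pair $\{\alpha,\alpha'\}$ join $(\alpha,\kappa(\alpha)\tau+j)$ to $(\alpha',\kappa(\alpha')(\tau+\delta)+j)$, where $\delta\in\{0,1\}$ depends only on the pair. As $(\tau,j)$ varies, each edge over the pair occurs once. So the graphs $S_{i,j}$ decompose the complete multipartite graph with parts $X_0,\ldots,X_5$.

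Let $z=40q-|H|+|H'|=h-h'-2k$ and $N=40(K+60)$. Then $z\geq10k+2550\geq N+112$. Factorize each $S_{i,j}$ by Lemma \ref{periodic} into four copies of $(H-H')\cup[z]$. The periodic section covers the times $0,\ldots,K+59$.

The differences $1,2,3,4,13,14$ occur in the first list of \eqref{diffs}, so pairs with these differences have $\delta=0$. For each such difference $d$ and each $i$, exactly eight pairs $\{\alpha,\alpha+d\}$ belong to $i$. They occur at the same distance in the sequence $(w_s)$, and their values of $s$ form a class modulo $5$ in $\II(0,39)$. These values cover each residue modulo $4$ twice, which gives the following property.
\begin{itemize}
\item[$(*)$] Choose one edge of $S_{i,j}$ over each of these eight pairs, at any times in $\II(0,K+59)$. Then each of the four factors of $S_{i,j}$ contains exactly two of the chosen edges, and they lie on its distinguished $z$-cycle.
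\end{itemize}

\medskip\noindent\emph{Step 2: the holes.}
Let $M'=M$ if $\eps=1$, and $M'=M\cup\{\infty'\}$ if $\eps=2$. On each set $X_i\cup\{\infty\}\cup(M'\setminus M)$, place an anchored solution for $G$. If $\eps=2$, label it so that $\{\infty,\infty'\}$ belongs to the omitted $1$-factor. Delete $\infty$ from its $4q$ factors, and pair them with the $4q$ factors of the graphs $S_{i,j}$, $j\in\Z_q$.

We obtain $24q$ \emph{base graphs}. Each consists of a copy of $H$, a $z$-cycle and a path, and has $48q+\eps-2$ edges. They decompose the complete graph on $M'$, apart from a matching with $24q$ edges when $\eps=2$.

\medskip\noindent\emph{Step 3: $k$ further copies of $H$.}
For an integer $t$, define a bijection $\psi_t:\Z_{48q}\to M$ by
\[
\psi_t(48a+\alpha)=(\alpha,\ \kappa(\alpha)t+30a),\qquad0\leq\alpha<48.
\]
We call $a$ the \emph{period} of $48a+\alpha$. Consider two elements of period $a$ whose residues differ by $1,2,3,4,13$ or $14$ modulo $48$. Their images are joined in some $S_{i,30a}$, at time $t$.

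Next consider an edge of $C_{48q}^4$ from $48a+\alpha$ to $48(a+1)+\alpha'$, and put $\Delta=\kappa(\alpha')-\kappa(\alpha)$. The ten possibilities are listed below.
{\footnotesize
\[
\begin{array}{c|cccccc|cccc}
\alpha&45&46&46&47&47&47&44&45&46&47\\
\alpha'&0&0&1&0&1&2&0&1&2&3\\\hline
\kappa(\alpha)&1&3&3&4&4&4&5&1&3&4\\
\Delta&1&-1&3&-2&2&1&-3&5&2&-3
\end{array}
\]}
In each case $\Delta\mid30$, and the image of the edge lies in some $S_{i,j}$ at time $\tau$, where
\begin{equation}\label{shift}
\tau=t+\frac{30}{\Delta},\qquad j=30a-\frac{30\kappa(\alpha)}{\Delta}.
\end{equation}
The first six columns are the edges of length at most $3$. For them, $\kappa(\alpha)/\Delta$ is an integer between $-3$ and $4$.

We use the values $t\in\II(30,K+29)$, so all the times that occur lie in $\II(0,K+59)$. Note that $48q-|H|=h-2k-\eps\geq z$.

For each of the $k_4$ smallest values of $t$, apply Theorem \ref{circ} to factorize $\psi_t(C_{48q}^4)$ into four copies of $H\cup[48q-|H|]$. Delete one edge from the added cycle of each copy. By \eqref{shift} and $(*)$, the graph $\psi_t(C^4_{48q})$ contains exactly eight edges of each base graph. So the four resulting graphs together contain between four and eight.

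For each of the $k_3$ largest values of $t$, we construct three graphs. Let $H$ have $\nu$ triangles, let $H_0$ be the union of its other cycles, and set
\[
A=q-8-\lceil\nu/16\rceil,\qquad p=48A-3-|H_0|\geq48q-|H|-432\geq4.
\]
By Theorem \ref{circ}, there are three edge-disjoint copies of $H_0\cup[p]$ on $\II(0,48A-1)$ using distances at most $3$. Delete one edge from the $p$-cycle of each. To the $c$-th copy add $\nu$ triangles from the periods $A+4,\ldots,q-5$, each lying within one period and having residues $\alpha,\alpha+1,\alpha+14$ with $\alpha\equiv c\pmod3$. Each period offers $16$ disjoint triangles of this kind. Now apply $\psi_t$. Each of the three graphs has at least $48q-433$ edges.

By \eqref{shift}, the edges outside the triangles lie in graphs $S_{i,30a}$ with $-4\leq a\leq A+3$. The edges of the triangles have $A+4\leq a\leq q-5$. So each $S_{i,j}$ supplies edges of only three differences, namely $1,2,3$ or $1,13,14$, with at most one edge over each pair. By $(*)$, the three graphs together contain at most six edges of each base graph.

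Graphs constructed for different values of $t$ are edge-disjoint. Indeed, over a fixed pair the time is $t$ plus a constant, with one exception. The pair $\{47,0\}$ is used at time $t$ in a triangle, and at time $t-15$ otherwise. No clash arises, since triangles are added only for the largest $k_3\leq3$ values of $t$.

\medskip\noindent\emph{Step 4: completion.}
Remove the edges of these $k$ new graphs from the base graphs. Each base graph loses at least one edge and at most $8k_4+6k_3=2k$ edges, all from its distinguished $z$-cycle.

We now have $24q+k=(v-\eps)/2$ graphs on $M'$, each consisting of a copy of $H$ and disjoint paths. Since $k\geq220$, each has at least $48q+\eps-2-2k=2|M'|-v$ edges. When $\eps=2$, the matching has $24q\geq|M'|-v/2$ edges. Theorem \ref{HJ} now gives an $F$-factorization of $K_v^*$. Every vertex outside $M'$ lies on the new cycle of every factor, and this cycle has length $h$.
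\end{proof}

\subsection{The case with a cycle of linear length}

Any six consecutive integers include one coprime to $30$. So, for $v\geq7000$, we can choose $q$ in Proposition \ref{six} with $220\leq k\leq363$. Fix such a choice and put $v'=8q+\eps$. Then
\[
v/6-121\leq v'\leq v/6.
\]
Since $12\cdot363+2550<7000$, we obtain the following. For part 2, take $G=[v']$.

\begin{cor}\label{step}
Let $F=[h]\cup H$ have order $v\geq7000$.
\begin{enumerate}
\item Suppose that $H'$ is a union of cycles of $H$, that $h'\leq h-7000$, and that $[h']\cup H'$ has order $v'$ and is anchored. Then $F$ is anchored.
\item If $h\geq v'+7000$, and in particular if $h\geq v/6+7000$, then $F$ is anchored.
\end{enumerate}
\end{cor}

\subsection{The case with many short cycles}

Suppose that $10^4\leq h<v'+7000$ and that the short cycles of $H$ cover at least $v'-h+7000$ vertices. List them in any order, and let $H'$ be the shortest initial segment covering at least this many vertices. Then $h'=v'-|H'|$ satisfies $h-8000<h'\leq h-7000$. We call $[h']\cup H'$ a \emph{trimming} of $F$. By Corollary \ref{step}, $F$ is anchored if one of its trimmings is.

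\begin{lem}\label{concentrate}
Let $r\geq1$ and $h\geq2\cdot10^6+8000(r-1)$. Suppose that all cycles of $H$ are short and that, for some $\ell$, its $\ell$-cycles cover at least $v/6^r$ vertices. Then $F$ is anchored.
\end{lem}
\begin{proof}
Let $r=1$. By the Chinese remainder theorem, any six consecutive terms of the progression $1+\ell\Z$ include one coprime to $30$. So we can write $v=48q+2k+\eps$ with $q\equiv1\pmod\ell$, $\gcd(q,30)=1$ and $220\leq k<220+144\ell$.

Take the decomposition of Theorem \ref{frames} and add $\eps$ new vertices. On each part together with the new vertices, place a Hamilton decomposition of $K^*_{8+\eps}$, omitting the edge between the new vertices if $\eps=2$. This shows that $[8+\eps]\cup[\lex{8(q-1)/\ell}{\ell}]$ is anchored. Since $8(q-1)\leq v/6$ and $h-10\geq12k+2550$, Proposition \ref{six} applies.

Let $r>1$. By Corollary \ref{step} we may assume that $h<v'+7000$. Take a trimming $G=[h']\cup H'$ in which the $\ell$-cycles are listed first. If the $\ell$-cycles of $H'$ cover at least $v'/6^{r-1}$ vertices, then $G$ is anchored by induction. Otherwise $H'$ does not contain all the $\ell$-cycles of $H$, so it consists of $\ell$-cycles only. Then $h'>5v'/6$, and $G$ is anchored by Corollary \ref{step}(2).
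\end{proof}

\begin{prop}\label{dense}
Let $h\geq10^8$ be the greatest cycle length of $F$. If the short cycles of $F$ cover $\mu\geq v/35$ vertices, then $F$ is anchored.
\end{prop}
\begin{proof}
Choose an inclusion-minimal set of long cycles of $H$ whose total length $b$ satisfies $b+\mu+h-7000\geq v'$, and put $\phi=v'-b$. Then $\phi\leq\mu+h-7000$. Also $\phi\geq v/35-7000$. This is clear if $b=0$, and otherwise it follows from minimality, as no cycle is longer than $h$.

If $\phi\leq h-7000$, set $\mu_1=0$. Otherwise choose short cycles of total length $\mu_1$, where $0\leq\mu_1-(\phi-h+7000)<1000$. Let $F_1$ consist of the chosen long and short cycles and a cycle of length $h_1=\phi-\mu_1$. It has order $v_1=v'$, and
\[
2.8\cdot10^6\leq\min\{h-8000,\ v/35-7000\}\leq h_1\leq h-7000.
\]
By Corollary \ref{step}, it is enough to show that $F_1$ is anchored.

We may assume that $h_1<v_1'+7000$. Since $h_1+\mu_1=\phi\geq v/36+7000\geq v_1'+7000$, the graph $F_1$ has a trimming $F_2=[h_2]\cup H_2$, of order $v_2=v_1'$. All cycles of $H_2$ are short, and $h_2>2.7\cdot10^6$. If $h_2\geq v_2/6+7000$, we are done. Otherwise the cycles of some one length in $H_2$ cover at least $(5v_2/6-7000)/998\geq v_2/6^4$ vertices, and Lemma \ref{concentrate} applies with $r=4$.
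\end{proof}

\section{Halving the order}

\subsection{Packing fourth powers of Hamilton cycles}

We need an almost complete cyclic difference matrix for every large modulus, including those with small prime factors.

\begin{lem}\label{matrix}
For every $q>2400$ there are $q-2400$ vectors $(\varphi_0,\ldots,\varphi_5)\in\Z_q^6$ such that, for all $g<g'$, their differences $\varphi_{g'}-\varphi_g$ are pairwise distinct.
\end{lem}
\begin{proof}
Let $\theta=q+1$. For real $x\in[0,1)$, define $\omega_0(x),\ldots,\omega_5(x)\in\II(0,59)$ by the following residues.
\[
\begin{array}{c|cccccc}
&\omega_0&\omega_1&\omega_2&\omega_3&\omega_4&\omega_5\\\hline
\bmod 4&0&0&\theta\lfloor2x\rfloor&\theta\lfloor2x\rfloor&\theta\lfloor4x\rfloor&\theta\lfloor4x\rfloor\\
\bmod 3&0&0&0&\theta\lfloor3x\rfloor&\theta\lfloor3x\rfloor&\theta\lfloor3x\rfloor\\
\bmod 5&0&0&0&0&0&\theta\lfloor5x\rfloor
\end{array}
\]
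Fix $g<g'$, and put $d=g'-g$ and $\Omega=\omega_{g'}-\omega_g$. The table shows that
\begin{equation}\label{omega}
\Omega(x+c/d)-\Omega(x)\equiv\theta c\pmod d\qquad\text{whenever }0<c<d,\ x+c/d<1.
\end{equation}
Discard from $\II(0,q-1)$ all integers within distance $118$ of a number $qy$, where $y\in[0,1]$ has denominator at most $5$. Fewer than $2400$ integers are discarded. For each remaining $j$, take the vector with entries $\varphi_g=gj+\omega_g(j/q)$.

Suppose that $j<j'$ give the same difference $\varphi_{g'}-\varphi_g$. Then, for some integer $c$,
\[
d(j'-j)+\Omega(j'/q)-\Omega(j/q)=cq.
\]
Hence $j+cq/d$ is within $118$ of $j'$. It follows that $0\leq c<d$ and, as $j'$ was not discarded, that $\Omega(j'/q)=\Omega(j/q+c/d)$. If $c=0$, then $j=j'$. If $c>0$, then \eqref{omega} gives $\theta c\equiv qc\pmod d$, so $d\mid c$. Both are contradictions.
\end{proof}

Let $M=\Z_{58}\times\Z_q$. We call the sets $\{\alpha\}\times\Z_q$ its \emph{fibres}. The \emph{sides} $A$ and $B$ consist of the vertices with $\alpha$ even and odd, respectively.

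\begin{lem}\label{packing}
For $q>2400$, the complete graph on $M$ contains $7(q-2400)$ edge-disjoint copies of $C_{58q}^4$. In each copy, consecutive vertices lie on opposite sides, and no edge lies within a fibre.
\end{lem}
\begin{proof}
Let $D=\{1,5,7,9,13,23,25\}$. The elements $\pm d,\pm2d,\pm3d,\pm4d$, with $d\in D$, are distinct in $\Z_{58}$. This is a factorization of $K_{58}-I$ into copies of $C_{58}^4$, of the kind found in \cite{ABHMS}.

Let $\chi(0),\ldots,\chi(57)$ consist of eight repetitions of $0,1,2,3,4,5$ followed by two of $0,1,2,3,4$. This is a proper colouring of $C_{58}^4$. For each $d\in D$ and each vector $\varphi$ of Lemma \ref{matrix}, embed $C^4_{58q}$ by
\[
58\tau+s\ \mapsto\ (ds,\ \tau+\varphi_{\chi(s)}),\qquad0\leq s<58.
\]
Different values of $d$ use different pairs of fibres. For the same $d$, different vectors use different differences between any two fibres.
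\end{proof}

\subsection{The case with few short cycles}

\begin{prop}\label{sparse}
Let $h\geq10^{12}$ be the greatest cycle length of $F$. Suppose that $h<v/6+7000$ and that the short cycles cover fewer than $v/35$ vertices. Then there is a $2$-regular graph $F'=[h]\cup H'$ of smaller order, with greatest cycle length $h$, such that $F$ is anchored if $F'$ is.
\end{prop}
\begin{proof}
\emph{Step 1: splitting $F$.}
Let $g$ be the greatest cycle length of $H$. Even without one $g$-cycle, the long cycles of $H$ cover more than $0.6v$ vertices. We construct a $2$-regular graph $F''$ of order
\[
m=58q,\qquad0.515v\leq m\leq0.53v.
\]

\emph{Case 1: $g\leq v/4000$.} Choose long cycles of $H$ with total length between $0.53v-g$ and $0.53v$. By (Z), deleting at most $57$ of them leaves a suitable $F''$. Let $F'=F-F''$.

\emph{Case 2: $g>v/4000$.} Set aside one $g$-cycle of $H$. Choose other long cycles of $H$ with total length $b$, where $0.525v-g<b\leq0.525v$. Let $m$ be the least multiple of $58$ that is at least $\max\{b,0.515v\}+5$. Put $z=m-b$ and $z'=g-z$, so that $z\geq5$ and $z'\geq v/4000-63$. Let $F''$ consist of the chosen cycles and a $z$-cycle. Let $F'$ be obtained from $F$ by deleting the chosen cycles and replacing the $g$-cycle by a $z'$-cycle.

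In both cases all cycles of $F''$ have length at least $5$. Set
\[
u=|F'|=v-m,\quad e=m-u,\quad N=m/2,\quad k=(u-\eps)/2,\quad j=\left\lfloor\min\left\{\tfrac h5,\tfrac v{200}\right\}\right\rfloor.
\]
Then $0.03v\leq e\leq0.06v$ and $u\leq0.942m$. Also $e\leq0.114m$ and $j\leq0.01m$, so
\begin{equation}\label{room}
e+j\leq N/4.
\end{equation}

\medskip\noindent\emph{Step 2: the first $k$ factors.}
Place an anchored solution for $F'$, with special vertex $\infty$, on a set $U$ disjoint from $M=\Z_{58}\times\Z_q$. It has $k$ factors. Write $k=4k_4+3k_3$ with $0\leq k_3\leq3$. Then $k_3+k_4\leq u/8+1\leq7(q-2400)$. So Lemma \ref{packing} provides $k_4$ copies of $C_m^4$ and, as subgraphs of further copies, $k_3$ copies of $C_m^3$. By Theorem \ref{circ}, they decompose into $k$ copies of $F''$. Pair these with the factors on $U$, to obtain $2$-factors $E_1,\ldots,E_k$ on $M\cup U$. In Case 1 these are copies of $F$. In Case 2 a $z$-cycle and a $z'$-cycle must still be merged in each of them.

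The graph of unused edges on $M$ has degree $N-4k_4-4k_3$ between the sides, and degree $N-1-4k_4-2k_3$ within each side. If $\eps=2$, remove a perfect matching between the sides. Together with the $1$-factor omitted on $U$, it will be the $1$-factor omitted from $K_v$. Call the remaining graph $R$. It is $e$-regular.

If $q$ is odd, set $w=0$. If $q$ is even, set $w=1$, and let $\Phi\subseteq R$ be the union of a perfect matching within the fibres and a perfect matching between the sides. By the theorems of K\"onig and Petersen, $R$ decomposes into
\begin{itemize}
\item $e_1$ perfect matchings between $A$ and $B$,
\item $e_2/2$ two-factors on $A$ and $e_2/2$ two-factors on $B$, with $e_2$ even,
\item the $2$-factor $\Phi$, if $w=1$.
\end{itemize}
Here $e_1+e_2+2w=e$ and $|e_1-e_2|\leq6$, so $e_1,e_2>0.014v$. Orient the cycles of all these $2$-factors. It remains to decompose $R$, together with all edges between $M$ and $U$, into $N$ copies of $F$.

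\medskip\noindent\emph{Step 3: a pattern for the remaining factors.}
We write each cycle of $F$ as a cyclic concatenation of the following words, with one symbol for each vertex.
\[
\begin{array}{c|ccccc}
\text{word}&\underline{AB}\bullet&A\bullet\underline{BB}\bullet&\underline{AA}\bullet B\bullet&\underline{AX}\bullet\underline{YB}\bullet&A\bullet B\bullet\\\hline
\text{length}&3&5&5&6&4\\
\text{number used}&e_1&e_2/2&e_2/2&w&\text{as needed}
\end{array}
\]
First give each cycle of length $\equiv3$, $1$ or $2\pmod4$ one word of length $3$, one of length $5$, or two of length $3$, respectively. This takes at most $v/105+v/500<0.014v$ words. Then give the $h$-cycle $j+1$ words of length $4$, which we call \emph{reserved}. The unused length of every cycle is now a multiple of $4$.

Since $3e_1+5e_2+6w=3e+2e_2\equiv v\pmod4$, the remaining words of lengths $3,5,6$ have total length divisible by $4$. By (Z), they split into packets whose lengths are multiples of $4$ not exceeding $20$. Place the packets greedily. If one did not fit, every long cycle would have at most $16$ unused positions, and more than $0.9v$ positions would be occupied. This is impossible, as at most $5e+4j+4<0.4v$ are. Fill the remaining positions with words of length $4$.

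The letters outnumber the dots by $e$. So there are $m$ letters and $u$ dots, and $N-w$ of the letters are $A$ and $N-w$ are $B$. We will assign the vertices of $U$ bijectively to the dots, with $\infty$ on a dot of the last reserved word. We will also fill an array with $N$ rows, and one column for each letter, so that the following hold.
\begin{enumerate}
\item Each row is a permutation of $M$.
\item Each $A$-column is a permutation of $A$ and each $B$-column is a permutation of $B$. If $w=1$, the columns $X$ and $Y$ together list $M$.
\item The underlined pairs of columns list every edge of $R$ exactly once.
\end{enumerate}
Each row then turns the pattern into a copy of $F$. The two columns next to any dot together list $M$, so these $N$ copies form the required decomposition. In all of them, $\infty$ lies on an $h$-cycle.

\medskip\noindent\emph{Step 4: prescribed cells.}
In Case 1 we assign the rest of $U$ arbitrarily and prescribe no cells. Assume that we are in Case 2.

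For each $c$, we choose an edge $x_cx_c'$ on a $z$-cycle of $E_c$ in $M$, so that no vertex is an end of more than $11$ chosen edges. Treat the graphs $C_m^4$ and $C_m^3$ of Step 2 in turn, and pick one such edge in each of their factors. Fewer than $m/8$ vertices have already been used eight or more times. So some rotation of the current factorization moves all of the at most eight new ends off these vertices. Each vertex gains at most four uses, and rotations do not change $R$.

Next fix a $z'$-cycle of $E_c$ in $U$. It avoids $\infty$, since $z'<h$. Take $24$ groups of $\lfloor z'/48\rfloor$ of its edges, all pairwise disjoint, and orient them arbitrarily. We claim that there are disjoint sets $U_A,U_B\subseteq U\setminus\{\infty\}$, each of size at most $j$, such that every group, for every $c$, contains a \emph{good} edge. Here $(y,y')$ is good if $y\in U_Z$ and $y'\in U_{Z'}$, where $Z$ and $Z'$ are the sides containing $x_c$ and $x_c'$.

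To prove the claim, put each vertex of $U\setminus\{\infty\}$ independently into $U_A$ with probability $j/v$ and into $U_B$ with probability $j/v$. Since $u\leq0.485v$, Markov's inequality shows that one of the sets is too large with probability at most $0.97$. As $h\leq v<4000h$, we have $j^2/v\geq h/104000$. Also $\lfloor z'/48\rfloor\geq v/(2\cdot10^5)$. Hence some group has no good edge with probability at most
\[
24k\exp\left(-\frac{j^2}{v^2}\left\lfloor\frac{z'}{48}\right\rfloor\right)\leq24000\,h\exp\left(-\frac{h}{2.08\cdot10^{10}}\right)<0.03,
\]
where the last inequality uses $h\geq10^{12}$. This proves the claim.

Assign the vertices of $U_A$ to first dots, and those of $U_B$ to second dots, of the first $j$ reserved words. Assign the rest of $U$ arbitrarily, with $\infty$ as in Step 3. Thus each vertex of $U_Z$ is preceded by a $Z$-column that is not underlined.

For $c=1,\ldots,k$ in turn, choose a good edge $(y_c,y_c')$ of $E_c$. In row $c$, prescribe $x_c$ in the column before $y_c$, and $x_c'$ in the column before $y_c'$. We require that no column repeats an entry and that no column receives more than $N/2$ prescribed cells. The first requirement excludes at most $20$ vertices of $U$. The second excludes at most $3$, since $2k<4\lfloor N/2\rfloor$. There are $24$ disjoint good edges, so a choice is always available.

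\medskip\noindent\emph{Step 5: filling the array.}
If $w=1$, we begin with the word $\underline{AX}\bullet\underline{YB}\bullet$. Let $x^+$ denote the successor of $x$ in $\Phi$. Pair the arcs of $\Phi$ within $A$ with those within $B$, and pair the arcs from $A$ to $B$ with those from $B$ to $A$. This gives $N$ quadruples $(a,a^+,b^+,b)$ with $a\in A$ and $b\in B$. Each consists of four distinct vertices, two from each side, and each vertex lies in two quadruples. The prescribed cells of a row meet at most $4$ quadruples, and a quadruple meets the prescribed cells of at most $44$ rows. By (M), the quadruples can be placed in these four columns, one in each row, with no repetition in a row.

Next we fill the other underlined pairs one at a time, each with the $N$ arcs of its own matching or oriented $2$-factor. After that we complete the columns containing prescribed cells. Throughout this process, a row contains at most $e+j$ vertices from each side, and a vertex occurs in at most $e+j$ rows.

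When an underlined pair is filled, each row therefore conflicts with at most $2(e+j)$ arcs, and each arc with at most $2(e+j)$ rows. So \eqref{room} and (M) provide a placement. When a column with prescribed cells is completed, at least $N/2$ rows are to be matched with equally many vertices, and each has at most $e+j\leq N/4$ conflicts. Again (M) applies.

At this point every row lacks the same number $d$ of vertices of $A$, every vertex of $A$ is missing from $d$ rows, and $d$ of the $A$-columns are empty. K\"onig's theorem fills these columns, as in M.~Hall's completion of Latin rectangles \cite{Hall}. The same argument applies to $B$. Conditions 1--3 now hold, and this finishes Case 1.

\medskip\noindent\emph{Step 6: merging.}
In Case 2, the $h$-cycle given by row $c\leq k$ has the form $(x_c,y_c,\ldots,x_c',y_c',\ldots)$. Exchange its edges $x_cy_c$ and $x_c'y_c'$ with the edges $x_cx_c'$ and $y_cy_c'$ of $E_c$. In the factor given by row $c$, this reverses a segment of the $h$-cycle and leaves its vertex set unchanged. In $E_c$, it merges the $z$-cycle and the $z'$-cycle into a $g$-cycle. All factors are now copies of $F$, and $\infty$ lies on an $h$-cycle in each.
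\end{proof}

\section{New results on the Oberwolfach problem}

We now combine the two reductions.

\medskip\noindent\textbf{Theorem \ref{main}.}
\emph{Let $F$ be a $2$-regular graph of order $v$ with a cycle of length $h\geq\min\{10^{12},\,v/6+7000\}$. Then $OP^\sigma(\lambda,F)$ has a solution for every $\lambda\geq1$ and every admissible $\sigma$.}

\begin{proof}
We may take $h$ to be the greatest cycle length. We show by induction on $v$ that $F=[h]\cup H$ is anchored.

If $h\geq v/6+7000$, this is Corollary \ref{step}(2). Otherwise $h\geq10^{12}$. If the short cycles cover at least $v/35$ vertices, Proposition \ref{dense} applies. If they do not, Proposition \ref{sparse} reduces $F$ to a graph of smaller order with the same greatest cycle length, which is anchored by induction.

The graph $[h+1]\cup H$ also satisfies the hypothesis, so it is anchored too. The result follows from Lemma \ref{variants}.
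\end{proof}

\section{Conclusion}

One cycle of length at least $10^{12}$ is enough to solve the Oberwolfach problem, together with its covering and $\lambda$-fold versions, whatever the other cycles are. The only probabilistic argument in the proof is the choice of $U_A$ and $U_B$ in Proposition \ref{sparse}. That step is also the one that determines the constant, which we have not tried to optimize.

Theorem \ref{main} falls short of the full conjecture that $OP(F)$ has only the four known exceptions. It also does not give an explicit value for the threshold in \cite{GJKKO}, since a graph of arbitrarily large order may have only cycles of bounded length. The obstacle is Proposition \ref{six}, where the new vertices supplied by Theorem \ref{HJ} must all lie on one cycle. To obtain an explicit threshold for all $F$, it remains to treat $2$-factors whose cycle lengths all lie in the fixed set $\II(3,10^{12}-1)$. We also do not know whether an absolute bound on $h$ suffices for the pyramidal solutions of \cite{BDT}.

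\begin{thebibliography}{99}
\bibitem{ABHMS} B. Alspach, D. Bryant, D. Horsley, B. Maenhaut and V. Scharaschkin, On factorisations of complete graphs into circulant graphs and the Oberwolfach problem, \emph{Ars Math. Contemp.} 11 (2016), 157--173.
\bibitem{ASSW} B. Alspach, P. J. Schellenberg, D. R. Stinson and D. Wagner, The Oberwolfach problem and factors of uniform odd length cycles, \emph{J. Combin. Theory Ser. A} 52 (1989), 20--43.
\bibitem{BD} D. Bryant and P. Danziger, On bipartite 2-factorizations of $K_n-I$ and the Oberwolfach problem, \emph{J. Graph Theory} 68 (2011), 22--37.
\bibitem{BS} D. Bryant and V. Scharaschkin, Complete solutions to the Oberwolfach problem for an infinite set of orders, \emph{J. Combin. Theory Ser. B} 99 (2009), 904--918.
\bibitem{BCDT} M. Buratti, H. Cao, D. Dai and T. Traetta, A complete solution to the existence of $(k,\lambda)$-cycle frames of type $g^u$, \emph{J. Combin. Des.} 25 (2017), 197--230.
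\bibitem{BDT} A. C. Burgess, P. Danziger and T. Traetta, On the Oberwolfach problem for single-flip 2-factors via graceful labelings, \emph{J. Combin. Theory Ser. A} 189 (2022), 105611.
\bibitem{survey} A. C. Burgess, P. Danziger and T. Traetta, A survey on constructive methods for the Oberwolfach problem and its variants, arXiv:2308.04307.
\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.
\bibitem{Ha} R. H\"aggkvist, A lemma on cycle decompositions, \emph{Ann. Discrete Math.} 27 (1985), 227--232.
\bibitem{Hall} M. Hall, An existence theorem for Latin squares, \emph{Bull. Amer. Math. Soc.} 51 (1945), 387--388.
\bibitem{HJ} A. J. W. Hilton and M. Johnson, Some results on the Oberwolfach problem, \emph{J. London Math. Soc.} (2) 64 (2001), 513--522.
\bibitem{HS} D. G. Hoffman and P. J. Schellenberg, The existence of $C_k$-factorizations of $K_{2n}-F$, \emph{Discrete Math.} 97 (1991), 243--250.
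\bibitem{KS} P. Keevash and K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.
\bibitem{Me} M. Meszka, Solutions to the Oberwolfach problem for orders up to 100, \emph{Australas. J. Combin.} 89 (2024).
\bibitem{St} D. R. Stinson, Frames for Kirkman triple systems, \emph{Discrete Math.} 65 (1987), 289--300.
\bibitem{T13} T. Traetta, A complete solution to the two-table Oberwolfach problems, \emph{J. Combin. Theory Ser. A} 120 (2013), 984--997.
\bibitem{T24} T. Traetta, A constructive solution to the Oberwolfach problem with a large cycle, \emph{Discrete Math.} 347 (2024), 113947.
\end{thebibliography}

\end{document}
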